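\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
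\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Skoda's theorem for Hodge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skoda's theorem bounds multiplier ideals by ordinary powers of an ideal, with a loss that depends only on the dimension.
We prove such a bound for all Hodge ideals and higher multiplier ideals.
If a reduced divisor $D$ on a smooth $n$-fold is defined by an element of $\fa^k$, where $\fa$ is any ideal,
then $I_p(\lambda D)\subseteq \fa^{\,e-\lfloor e/k\rfloor}$ for $0<\lambda\le1$ and $e=\lceil k(p+\lambda)\rceil-n$.
The exponent is optimal.
We apply this to spectra of isolated singularities and to non-reduced subschemes of projective hypersurfaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $n$, let $\fa\subseteq\cO_X$ be an ideal, and let $f$ be a non-zero function in $\fa^k$.
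By the theorem of Skoda \cite{Sk}, the multiplier ideals of $f$ satisfy
\begin{equation}\label{eq:classical}
\cJ(f^{\lambda-\varepsilon})\subseteq\cJ(\fa^{k\lambda-\varepsilon})\subseteq \fa^{\lceil k\lambda\rceil-n},
\qquad 0<\varepsilon\ll1 .
\end{equation}
Here $\fa$ is arbitrary, its powers are the ordinary ones, and the loss $n$ does not depend on $\fa$.
These features lie behind the Brian\c{c}on--Skoda theorem \cite{BS} and the effective Nullstellensatz of \cite{EL}.
The purpose of this paper is to extend \eqref{eq:classical} to the whole Hodge filtration.

Suppose that $D=\dv f$ is reduced and that $0<\lambda\le 1$.
Using M.~Saito's theory \cite{S1,S2}, M.~Musta\c{t}\u{a} and M.~Popa \cite{MP1,MP3} attached to $\lambda D$
the {\em Hodge ideals} $I_p(\lambda D)$, $p\ge0$, the first of which is $\cJ(f^{\lambda-\varepsilon})$.
They proved analogues of the restriction, subadditivity, semicontinuity and vanishing theorems for multiplier ideals \cite{MP1,MP2,MP3}.
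They also defined Hodge ideals of ideals \cite{MP5}, and noted that some of the main tools are still missing in that setting.
It is natural to ask for the analogue of Skoda's theorem, especially as \eqref{eq:classical} says nothing in the range $\lambda\le1$ when $k\le n$.
To our knowledge, no analogue for arbitrary $\fa$ and $p>0$ has been proved, nor has a precise form been conjectured.

The closest earlier results concern reduced ideals.
If $D$ has multiplicity $k$ along a subvariety $W$ of codimension $h$, then by \cite[Theorem~E]{MP1} the ideal $I_p(D)$ lies in the
symbolic power of the ideal of $W$ with exponent $\min\{k-1,k(p+1)-h\}$.
C.~Schnell and R.~Yang \cite{SY} obtained bounds by symbolic powers for higher multiplier ideals.
Such bounds are checked at a general point of $W$, where $W$ is smooth.
For weighted homogeneous isolated singularities the Hodge filtration is known exactly, by Saito \cite{S3} and M.~Zhang \cite{Z}.
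In another direction, Q.~Chen and B.~Dirks \cite{CD} gave a Hodge-theoretic proof of the classical theorem of Skoda, in terms of the number of generators of $\fa$.

The difficulty for arbitrary $\fa$ is the following.
From the case of smooth $W$ and the restriction theorem one gets a bound whose loss is the number of generators of $\fa$.
For multiplier ideals this suffices, since they depend only on the integral closure of $\fa$, and $\fa$ locally has a reduction with $n$ generators.
For $p>0$ this step fails. In fact our theorem becomes false if $f$ is only assumed to be integral over $\fa^k$ (Section~\ref{ss:examples}).

Our main result (Theorem~\ref{thm:main}) is that the loss is nevertheless $n$.
For every non-zero $f\in\fa^k$, the Hodge filtration on $\cO_X[1/f]f^{-\lambda}$ satisfies
\begin{equation}\label{eq:intro}
F_p\subseteq\sum_{j=0}^{p}F_{p-j}\cD_X\cdot\bigl(\fa^{\lceil k(\lambda+j)\rceil-n}f^{-\lambda-j}\bigr).
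\end{equation}
For $p=0$ this is the outer inclusion of \eqref{eq:classical}.
For an ordinary $k$-fold point and its maximal ideal it is an equality, namely the formula of Saito and Zhang.
We deduce optimal bounds by ordinary powers of $\fa$ for Hodge ideals and for the microlocal $V$-filtration,
that is, for higher multiplier ideals (Theorem~\ref{thm:powers}).

In the proof we compute $F_p$ on a log resolution of $\fa$, from the groups $H^q$ of twisted logarithmic $(n-q)$-forms.
The Koszul argument of J.~Lipman \cite{Li} and of L.~Ein and R.~Lazarsfeld \cite{EL} treats $q=0$, and we extend it to all $q$.
For $q>0$, however, a class in $H^q$ is only the leading term of a cocycle, and dividing the leading term by elements of $\fa$ does not divide the cocycle.
The new step is to complete the divided class in a universal complex, in which the generators of $\fa$ behave as independent variables.
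The function $f$ is substituted only afterwards, and the remaining powers of $\fa$ come from the chain rule.

\section{Preliminaries}

Throughout, $X$ is a smooth irreducible complex algebraic variety of dimension $n\ge1$, $f$ is a non-zero regular function on $X$,
and $\lambda\in(0,1]\cap\QQ$. We use the Zariski topology, and points need not be closed.
For a non-zero coherent ideal $\fa$ we put $\fa^m=\cO_X$ if $m\le0$. The order filtration on $\cD_X$ is denoted by $F_\bullet\cD_X$.

\begin{definition}
Let $\cM(f^{-\lambda})$ be the left $\cD_X$-module $\cO_X[1/f]f^{-\lambda}$ with its Hodge filtration $F_p$, $p\ge0$, as in \cite[\S2, \S4]{MP3}.
If $D=\dv f$ is reduced, the {\em Hodge ideals} of $\lambda D$ are given by
\begin{equation}
F_p\cM(f^{-\lambda})=I_p(\lambda D)\,f^{-\lambda-p}.
\end{equation}
\end{definition}

\begin{proposition}[{\cite[Theorem~13.1]{MP3}}]\label{prop:restriction}
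Let $X_0\subseteq X$ be a smooth closed subvariety such that $f_0:=f|_{X_0}\ne0$.
Then every local section of $F_p\cM(f_0^{-\lambda})$ is locally the restriction of a section of $F_p\cM(f^{-\lambda})$.
\end{proposition}

The cited theorem is the case of a divisor $X_0$, and it does not require $f$ or $f_0$ to be reduced.
The general case follows by induction on the codimension.

Next we recall how $F_p$ is computed on a resolution.
Assume that $X$ is affine with \'etale coordinates $x_1,\dots,x_n$, and write $\partial_i=\partial/\partial x_i$ and $dx=dx_1\wedge\dots\wedge dx_n$.
Let $\pi:Y\to X$ be a projective birational morphism with $Y$ smooth, and let $K$ be the common function field.

\begin{definition}\label{def:ev}
Let $V$ be a $K$-vector space with an integrable connection $\nabla$, and let $\zeta_1,\dots,\zeta_n$ be commuting variables.
We regard $\Omega_K^\bullet\otimes_KV[\zeta]$ as a complex of constant sheaves on $Y$, in degrees $0,\dots,n$, with differential
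\begin{equation}\label{eq:delta}
\delta(\eta\,\zeta^\nu)=(\nabla\eta)\,\zeta^\nu+\sum_{i=1}^n(dx_i\wedge\eta)\,\zeta_i\zeta^\nu .
\end{equation}
The map $(dx\otimes v)\zeta^\nu\mapsto(-\partial)^\nu v$ vanishes on the image of $\delta$.
For every subcomplex of sheaves $C\subseteq\Omega_K^\bullet\otimes_KV[\zeta]$ it therefore induces the {\em evaluation map}
\begin{equation}
\ev:\HH^n(Y,C)\longrightarrow V.
\end{equation}
\end{definition}

Evaluation commutes with inclusions of subcomplexes and with horizontal $K$-linear maps $V\to V'$.
It turns multiplication by $\zeta^\nu$ into the operator $(-\partial)^\nu$.
For every $y\in Y$ it factors through the cohomology $H^n(C_y)$ of the stalk.

\begin{proposition}[{\cite{S1,S2}; cf.\ \cite[\S7, \S8]{MP3}}]\label{prop:saito}
Suppose that $\pi$ is an isomorphism over $\{f\ne0\}$. Put $g=f\circ\pi$, and suppose that $Z=(\dv g)_{\rm red}$ has simple normal crossings.
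\begin{enumerate}
\item[(i)] We have $F_p\cM(g^{-\lambda})=F_p\cD_Y\cdot\bigl(\cO_Y(Z-\lceil\lambda\dv g\rceil)\,g^{-\lambda}\bigr)$.
\item[(ii)] Let $\DR_p\subseteq\Omega_K^\bullet\otimes_K (Kf^{-\lambda})[\zeta]$ be the subcomplex with terms
\[
\DR_p^{\,n-q}=\bigoplus_{|\nu|\le p-q}\Omega_Y^{n-q}\otimes F_{p-q-|\nu|}\cM(g^{-\lambda})\,\zeta^\nu .
\]
Then $\Gamma(X,F_p\cM(f^{-\lambda}))=\ev\bigl(\HH^n(Y,\DR_p)\bigr)$.
\end{enumerate}
\end{proposition}

Part (ii) says that $\cM(f^{-\lambda})$ is the filtered direct image of $\cM(g^{-\lambda})$.
We have written the direct image by means of the de Rham complex of $\cM(g^{-\lambda})\otimes\pi^*\cD_X$, with $\pi^*\cD_X=\cO_Y[\zeta]$.

Finally, we need the following form of Akizuki--Nakano vanishing, which goes back to the work of H.~Esnault and E.~Viehweg \cite{EV}.

\begin{proposition}[\cite{AMPW}]\label{prop:AMPW}
Let $Y$ be a smooth projective variety of dimension $n$, $E$ a reduced simple normal crossing divisor,
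and $L$ an ample $\QQ$-divisor whose fractional part is supported on $E$. Then
\[
H^b\bigl(Y,\Omega_Y^a(\log E)(-\lceil L\rceil)\bigr)=0\qquad\text{for }a+b<n.
\]
\end{proposition}

\section{Logarithmic complexes attached to an ideal}\label{sec:log}

\subsection{Setup}

By a {\em log resolution} of $\fa$ we mean a projective birational morphism $\pi:Y\to X$ with $Y$ smooth such that
$\pi$ is an isomorphism outside the zero set of $\fa$,
\begin{equation}
\fa\,\cO_Y=\cO_Y(-A),
\end{equation}
and $E:=A_{\rm red}$ has simple normal crossings.
In this section $X$ is affine with \'etale coordinates $x_1,\dots,x_n$.
We fix generators $u_1,\dots,u_r$ of $\fa$, a log resolution $\pi$, and an integer $h$ such that all fibres of $\pi$ have dimension less than $h$.
For $c\in\QQ$ we put
\begin{equation}
\Omega^a\langle c\rangle:=\Omega_Y^a(\log E)(-\lceil cA\rceil),\qquad \cO\langle c\rangle:=\Omega^0\langle c\rangle .
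\end{equation}
The sheaf $\cO\langle c\rangle$ is locally generated by a monomial in equations of the components of $E$. Hence
\begin{equation}\label{eq:dlog}
d\,\cO\langle c\rangle\subseteq\Omega^1\langle c\rangle,\qquad\text{and in particular}\qquad du_i\in\Gamma(Y,\Omega^1\langle1\rangle).
\end{equation}

\subsection{Vanishing and division}

\begin{proposition}\label{prop:vanishing}
We have $H^b(Y,\Omega^a\langle c\rangle)=0$ if $b\ge h$, and also if $c>0$ and $a+b>n$.
\end{proposition}
\begin{proof}
Since $X$ is affine, we have to show that $R^b\pi_*\Omega^a\langle c\rangle=0$. For $b\ge h$ this follows from the bound on the fibres.

Let $c>0$. Choose a smooth projective compactification $\overline X$ of $X$ and an ideal $\overline\fa$ extending $\fa$.
By resolution of singularities, $\pi$ extends to a birational morphism $\overline\pi:\overline Y\to\overline X$ with $\overline Y$ smooth and projective,
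such that $\overline\fa\,\cO_{\overline Y}=\cO_{\overline Y}(-\overline A)$ and the union $\overline E$ of the support of $\overline A$
and the exceptional locus is a simple normal crossing divisor. Note that $\overline E|_Y=E$.

As $\overline X$ is smooth, there is an effective exceptional divisor $W$ such that $-W$ is $\overline\pi$-ample \cite[Lemma~2.62]{KM}.
Put $\Delta=(c-\varepsilon)\overline A+\varepsilon^2W$ for a small rational $\varepsilon>0$.
Then $-\Delta$ is $\overline\pi$-ample, because $-\overline A$ is $\overline\pi$-nef.
Every component of $E$ has a slightly smaller coefficient in $\Delta$ than in $cA$, so that
\begin{equation}\label{eq:round}
(\overline E+\lfloor\Delta\rfloor)|_Y=\lceil cA\rceil .
\end{equation}
Let $H$ be an ample divisor on $\overline X$. For $m\gg0$, Proposition~\ref{prop:AMPW} applies to $L=m\overline\pi^*H-\Delta$.
By Serre duality it gives
\[
H^b\bigl(\overline Y,\Omega^a_{\overline Y}(\log\overline E)(-\overline E-\lfloor\Delta\rfloor+m\overline\pi^*H)\bigr)=0\qquad\text{for }a+b>n .
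\]
By the Leray spectral sequence and Serre's theorems, the sheaf
$R^b\overline\pi_*\Omega^a_{\overline Y}(\log\overline E)(-\overline E-\lfloor\Delta\rfloor)$ vanishes in the same range.
It remains to restrict to $X$ and to use \eqref{eq:round}.
\end{proof}

\begin{proposition}\label{prop:division}
Let $0\le q<h$ and $c>0$, and put $s=\max\{0,\lceil c\rceil-h+q\}$. Then $c-s>0$, and the map
\begin{equation}
\bigoplus_{|\beta|=s}H^q\bigl(Y,\Omega^{n-q}\langle c-s\rangle\bigr)\longrightarrow H^q\bigl(Y,\Omega^{n-q}\langle c\rangle\bigr),
\end{equation}
given by multiplication by the monomials $u^\beta=u_1^{\beta_1}\cdots u_r^{\beta_r}$, is surjective.
\end{proposition}
\begin{proof}
If $s>0$ then $c-s>h-q-1\ge0$. By induction on $s$, it is enough to show that for $c>h-q$ the map
\[
(u_1,\dots,u_r):\Omega^{n-q}\langle c-1\rangle^{\oplus r}\longrightarrow\Omega^{n-q}\langle c\rangle
\]
is surjective on $H^q$.
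The $u_i$ generate the line bundle $\cO_Y(-A)$. So this map is the last one in an exact Koszul complex with terms
$\bigwedge^i\CC^r\otimes\Omega^{n-q}\langle c-i\rangle$, $0\le i\le r$, and it suffices to check that
\[
H^{q+i-1}\bigl(Y,\Omega^{n-q}\langle c-i\rangle\bigr)=0\qquad\text{for }i\ge2 .
\]
Either $q+i-1\ge h$, or else $i\le h-q<c$ and $(n-q)+(q+i-1)>n$. In both cases Proposition~\ref{prop:vanishing} applies.
\end{proof}

\subsection{Transversal functions}

\begin{definition}\label{def:lattice}
Let $V$ be as in Definition~\ref{def:ev}. A {\em logarithmic lattice} in $V$ is a sequence
$\cN_0\subseteq\cN_1\subseteq\cdots$ of coherent $\cO_Y$-submodules of the constant sheaf $V$ such that
$\nabla\cN_j\subseteq\Omega_Y^1(\log E)\otimes\cN_{j+1}$.
It defines subcomplexes $C_p(\cN)$ of $\Omega_K^\bullet\otimes_KV[\zeta]$ by
\begin{equation}
C_p(\cN)^{n-q}:=\bigoplus_{|\nu|\le p-q}\Omega_Y^{n-q}(\log E)\otimes\cN_{p-q-|\nu|}\,\zeta^\nu .
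\end{equation}
\end{definition}

\begin{definition}
Let $k\ge1$. A function $f\in\fa^k$ is {\em transversal} (with respect to $k$ and $\pi$) if
$\dv(f\circ\pi)=kA+B$, where $B$ is smooth or empty and $E+B$ is a reduced simple normal crossing divisor.
\end{definition}

For such an $f$, put $g=f\circ\pi$ and
\begin{equation}\label{eq:N}
\cN_j:=\cO\langle k(\lambda+j)\rangle\,g^{-\lambda-j}=\cO_Y(-\lceil k\lambda A\rceil+jB)\,g^{-\lambda},\qquad j\ge0 .
\end{equation}
This is a logarithmic lattice in $Kf^{-\lambda}$, by \eqref{eq:dlog} and because $dg$ is a section of $\Omega^1\langle k\rangle$.

\begin{proposition}\label{prop:compute}
If $f\in\fa^k$ is transversal, then
\[
\Gamma(X,F_p\cM(f^{-\lambda}))=\ev\bigl(\HH^n(Y,C_p(\cN))\bigr).
\]
\end{proposition}
\begin{proof}
Write $F_j=F_j\cM(g^{-\lambda})$. Proposition~\ref{prop:saito} applies to $\pi$, and since $\lambda\le1$ it gives $F_0=\cN_0(E)$.
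Differentiating in the direction normal to $B$, we get $\cN_j(E)\subseteq F_j$. Hence $C_p(\cN)\subseteq\DR_p$.
We show that this inclusion is a quasi-isomorphism.

Both complexes vanish for $p<0$, so we may replace them by $C_p(\cN)/C_{p-1}(\cN)$ and $\DR_p/\DR_{p-1}$.
These have finite filtrations by the subcomplexes where $|\nu|\ge l$, and the second term of \eqref{eq:delta} vanishes on the graded pieces.
Thus it is enough to prove that
\begin{equation}\label{eq:gr}
\bigl(\Omega_Y^\bullet(\log E)\otimes\gr\,\cN,\ \gr\,\nabla\bigr)\longrightarrow
\bigl(\Omega_Y^\bullet\otimes\gr^F\cM(g^{-\lambda}),\ \gr\,\nabla\bigr)
\end{equation}
is a quasi-isomorphism of graded complexes of $\cO_Y$-modules.

Near a closed point of $Y$, choose \'etale coordinates in which $g$ is a unit times a monomial.
The unit changes $\nabla$ by a regular $1$-form, which does not affect $\gr\,\nabla$.
So \eqref{eq:gr} is the \'etale pull-back of a tensor product over $\CC$ of the corresponding maps in one variable $z$.
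If $\{z=0\}$ is not a component of $E$, the one-variable map is the identity.
Otherwise let $z^a$ be the corresponding factor of $g$, and put $\gamma=\lceil\lambda a\rceil-\lambda a\in[0,1)$. In this variable
\[
\cN_j=\CC[z]z^{\gamma},\qquad F_j=\CC[z]z^{\gamma-1-j}\qquad(j\ge0),
\]
and we have to compare $[\gr_{j-1}\cN\to\gr_j\cN\,dz/z]$ with $[\gr^F_{j-1}\to\gr^F_j\,dz]$.
For $j=0$ they coincide. For $j=1$ the first is $[\cN_0\to0]$, and the differential of the second is surjective with kernel $\cN_0$, since $\gamma\ne1$.
For $j\ge2$ the first is zero, and the second is acyclic since $\gamma\ne j$.
\end{proof}

\begin{corollary}\label{cor:lower}
If $f\in\fa^k$ is transversal, then
$\cJ(\fa^{k(\lambda+j)-\varepsilon})f^{-\lambda-j}\subseteq F_j\cM(f^{-\lambda})$ for all $j\ge0$ and $0<\varepsilon\ll1$.
\end{corollary}
\begin{proof}
We have $\pi_*\Omega^n\langle c\rangle=\cJ(\fa^{c-\varepsilon})\,dx$ for $c>0$.
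Evaluate the global sections of the summand of $C_j(\cN)^n$ with $\nu=0$.
\end{proof}

\section{Skoda's theorem for the Hodge filtration}

\subsection{The statement}

\begin{theorem}\label{thm:main}
Let $\fa$ be a non-zero ideal on $X$, let $k\ge1$, and let $0\ne f\in\fa^k$.
Suppose that $\fa$ has a log resolution all of whose fibres have dimension less than $h$; one may always take $h=n$.
Then for all $p\ge0$ and $\lambda\in(0,1]\cap\QQ$,
\begin{equation}\label{eq:main}
F_p\cM(f^{-\lambda})\subseteq\sum_{j=0}^{p}F_{p-j}\cD_X\cdot\bigl(\fa^{\lceil k(\lambda+j)\rceil-h}f^{-\lambda-j}\bigr).
\end{equation}
Equality holds if $\fa$ is the ideal of a smooth subvariety of codimension $h$ and $f$ is transversal with respect to its blow-up.
\end{theorem}

\begin{remark}\label{rem:local}
If $\xi\in X$ is a point of codimension $h\ge1$, the fibre of a log resolution over $\xi$ has dimension less than $h$.
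By semicontinuity, \eqref{eq:main} holds with this value of $h$ in a neighbourhood of $\xi$.
\end{remark}

The assertion about equality follows from \eqref{eq:main} and Corollary~\ref{cor:lower},
because $\cJ(\fa^{c-\varepsilon})=\fa^{\lceil c\rceil-h}$ for the ideal of a smooth subvariety of codimension $h$.

The inclusion \eqref{eq:main} is local, so we work in the setting of Section~\ref{sec:log} and identify quasi-coherent sheaves on $X$ with their modules of sections.
Put
\begin{equation}
G_j:=\fa^{\lceil k(\lambda+j)\rceil-h}f^{-\lambda-j},\qquad R_p:=\sum_{j=0}^pF_{p-j}\cD_X\cdot G_j .
\end{equation}
We also choose functions $a_\beta$ on $X$ and define a polynomial $\Phi$ in new variables $y_1,\dots,y_r$ so that
\begin{equation}\label{eq:Phi}
f=\sum_{|\beta|=k}a_\beta u^\beta,\qquad \Phi:=\sum_{|\beta|=k}a_\beta y^\beta .
\end{equation}
We shall construct the universal complex, use it for transversal $f$, and then specialize to arbitrary $f$.

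\subsection{The universal complex}

Let $\cP=\cO_X[\sigma_1,\dots,\sigma_n,\tau_1,\dots,\tau_r]$, and let $\cP_i$ be the free submodule of polynomials of degree at most $i$.
We equip $\cP$ with the connection
\begin{equation}\label{eq:universal}
\nabla t=dt+\Bigl(\sum_{i=1}^n\sigma_i\,dx_i+\sum_{i=1}^r\tau_i\,du_i\Bigr)t,
\end{equation}
where $d$ acts on the coefficients. It is integrable because the form in brackets is closed, and $\partial_l\cP_i\subseteq\cP_{i+1}$ for all $l$.

\begin{definition}
For a rational number $c>0$, put
\begin{equation}
\cT^c_i:=\bigoplus_{|\mu|+|\rho|\le i}\cO\langle c+|\rho|\rangle\,\sigma^\mu\tau^\rho\subseteq K[\sigma,\tau].
\end{equation}
\end{definition}

By \eqref{eq:dlog}, $\cT^c$ is a logarithmic lattice. For $0\le q\le n$, the complex $C_q(\cT^c)$ starts in degree $n-q$,
and its first term is $\Omega^{n-q}\langle c\rangle$. It does not involve $f$, $k$ or $\lambda$.

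\begin{proposition}\label{prop:universal}
Let $c>0$ and $0\le q\le n$.
\begin{enumerate}
\item[(i)] The projection $\HH^n(Y,C_q(\cT^c))\to H^q(Y,\Omega^{n-q}\langle c\rangle)$ is surjective.
\item[(ii)] We have $\ev\bigl(\HH^n(Y,C_q(\cT^c))\bigr)\subseteq\cP_q$.
\end{enumerate}
\end{proposition}
\begin{proof}
The term of degree $a$ of $C_q(\cT^c)$ is a finite direct sum of sheaves $\Omega^a\langle c'\rangle$ with $c'>0$.
By Proposition~\ref{prop:vanishing}, its $H^b$ vanishes for $a+b>n$.
Hence the subcomplex of terms of degree greater than $n-q$ has vanishing $\HH^{n+1}$. This proves (i).

Since $\cP_q$ is free and $X$ is normal, it suffices to check (ii) at each point $\xi\in X$ of codimension one.
The morphism $\pi$ is an isomorphism over a neighbourhood of $\xi$, so we may regard $\xi$ as a point of $Y$.
The evaluation of a class is then the evaluation of an element of the stalk $C_q(\cT^c)^n_\xi$.
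For $c'>0$ we have $\lceil c'A\rceil\ge E$, and so $\Omega^n\langle c'\rangle\subseteq\Omega_Y^n$.
Therefore this element is a sum of terms $(dx\otimes t)\zeta^\nu$ with $t\in(\cP_{q-|\nu|})_\xi$, and $(-\partial)^\nu t\in(\cP_q)_\xi$.
\end{proof}

Now we substitute $f$. For $j\ge0$ and a multi-index $\beta$, define a $K$-linear map $\psi_{j,\beta}:K[\sigma,\tau]\to Kf^{-\lambda}$ by
\begin{equation}
\psi_{j,\beta}(\sigma^\mu\tau^\rho):=\bigl(\partial_x^\mu\partial_y^\rho\,(y^\beta\Phi^{-\lambda-j})\bigr)\big|_{y=u}.
\end{equation}
The derivatives are taken on $X\times\A^r$, before the substitution $y=u$.
By the chain rule and \eqref{eq:universal}, $\psi_{j,\beta}$ is horizontal.

\begin{lemma}\label{lem:substitute}
Let $s=|\beta|$ and $i\ge0$.
\begin{enumerate}
\item[(i)] We have $\psi_{j,\beta}(\cP_i)\subseteq\fa^{s+(k-1)i}f^{-\lambda-j-i}$.
\item[(ii)] If $f$ is transversal and $c=k(\lambda+j)-s>0$, then $\psi_{j,\beta}(\cT_i^c)\subseteq\cN_{j+i}$.
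\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=|\mu|+|\rho|\le i$. Since $\Phi$ is homogeneous of degree $k$ in $y$, we have
\[
\partial_x^\mu\partial_y^\rho\,(y^\beta\Phi^{-\lambda-j})=Q\,\Phi^{-\lambda-j-m},
\]
where $Q\in\cO_X[y]$ is homogeneous of degree $s+km-|\rho|$. Thus
\begin{equation}\label{eq:order}
\psi_{j,\beta}(\sigma^\mu\tau^\rho)\in\fa^{s+km-|\rho|}f^{-\lambda-j-m}\subseteq\fa^{s+ki-|\rho|}f^{-\lambda-j-i},
\end{equation}
where the inclusion uses $f\in\fa^k$. Part (i) follows from $|\rho|\le i$.
For (ii), multiply \eqref{eq:order} by $\cO\langle c+|\rho|\rangle$ and note that
$(c+|\rho|)+(s+ki-|\rho|)=k(\lambda+j+i)$.
\end{proof}

\subsection{The transversal case}

\begin{proposition}\label{prop:transversal}
If $f$ is transversal, then $F_p\cM(f^{-\lambda})\subseteq R_p$.
\end{proposition}
\begin{proof}
For $-1\le q\le n$, let $S_q\subseteq C_p(\cN)$ be the subcomplex of terms of degree at least $n-q$.
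Then $S_{-1}=0$ and $S_n=C_p(\cN)$.
By Proposition~\ref{prop:compute}, it is enough to prove by induction on $q$ that
\begin{equation}\label{eq:induction}
\ev\bigl(\HH^n(Y,S_q)\bigr)\subseteq R_p .
\end{equation}
For $q\ge0$ there is an exact sequence
\[
\HH^n(Y,S_{q-1})\longrightarrow\HH^n(Y,S_q)\longrightarrow H^q\bigl(Y,C_p(\cN)^{n-q}\bigr).
\]
Assume \eqref{eq:induction} for $q-1$. It then suffices to show that the last group is spanned by images of classes whose evaluation lies in $R_p$.
If $q\ge h$ this group is zero, so let $q<h$.

Consider the summand with index $\nu$, and put $j=p-q-|\nu|\ge0$. By \eqref{eq:N} it is
\[
H^q\bigl(Y,\Omega^{n-q}\langle k(\lambda+j)\rangle\bigr)\,g^{-\lambda-j}\zeta^\nu .
\]
Put
\[
s=\max\{0,\lceil k(\lambda+j)\rceil-h+q\},\qquad c=k(\lambda+j)-s .
\]
By Proposition~\ref{prop:division}, we have $c>0$, and the summand is spanned by the elements
\begin{equation}\label{eq:leading}
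u^\beta\eta\,g^{-\lambda-j}\zeta^\nu,\qquad|\beta|=s,\quad\eta\in H^q\bigl(Y,\Omega^{n-q}\langle c\rangle\bigr).
\end{equation}
By Proposition~\ref{prop:universal}~(i), $\eta$ lifts to a class $\widetilde\eta\in\HH^n(Y,C_q(\cT^c))$.

The map $\psi_{j,\beta}$ is horizontal, and $\delta$ commutes with multiplication by $\zeta^\nu$.
Since $j+q+|\nu|=p$, Lemma~\ref{lem:substitute}~(ii) shows that we have a morphism of complexes
\[
\zeta^\nu\psi_{j,\beta}:C_q(\cT^c)\longrightarrow S_q .
\]
In degree $n-q$ it is multiplication by $u^\beta g^{-\lambda-j}\zeta^\nu$. So it sends $\widetilde\eta$ to a lift of \eqref{eq:leading}.
By Proposition~\ref{prop:universal}~(ii) and Lemma~\ref{lem:substitute}~(i), the evaluation of this lift is
\[
(-\partial)^\nu\,\psi_{j,\beta}\bigl(\ev(\widetilde\eta)\bigr)\in F_{|\nu|}\cD_X\cdot\bigl(\fa^{s+(k-1)q}f^{-\lambda-j-q}\bigr).
\]
Finally,
\[
s+(k-1)q\ \ge\ \lceil k(\lambda+j)\rceil-h+kq=\lceil k(\lambda+j+q)\rceil-h .
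\]
Hence the evaluation lies in $F_{|\nu|}\cD_X\cdot G_{p-|\nu|}\subseteq R_p$.
\end{proof}

\subsection{The general case}

Let $X'=X\times\A^N$, where the coordinates $t_\beta$ of $\A^N$ are indexed by the $\beta$ with $|\beta|=k$. Put
\[
\fa'=\fa\,\cO_{X'},\qquad f'=\sum_{|\beta|=k}t_\beta u^\beta .
\]
The morphism $Y\times\A^N\to X'$ is a log resolution of $\fa'$, and its fibres have dimension less than $h$.
Since the $u^\beta$ generate $\cO_Y(-kA)$, the divisor of $f'$ on $Y\times\A^N$ is the sum of $kA\times\A^N$
and a subbundle of corank one of the trivial bundle $Y\times\A^N\to Y$.
This subbundle is smooth over $Y$, so $f'$ is transversal. Proposition~\ref{prop:transversal}, applied on $X'$, gives
\begin{equation}\label{eq:family}
F_p\cM(f'^{-\lambda})\subseteq\sum_{j=0}^pF_{p-j}\cD_{X'}\cdot G'_j,\qquad G_j':=\fa'^{\,\lceil k(\lambda+j)\rceil-h}f'^{-\lambda-j}.
\end{equation}

Identify $X$ with the subvariety $\{t_\beta=a_\beta\}$ of $X'$, so that $f'|_X=f$ by \eqref{eq:Phi}.
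The functions $x_i$ and $t_\beta-a_\beta$ are \'etale coordinates on $X'$. The dual vector fields are
\[
\theta_i=\partial_{x_i}+\sum_\beta\frac{\partial a_\beta}{\partial x_i}\,\partial_{t_\beta}\qquad\text{and}\qquad\partial_{t_\beta}.
\]
The field $\partial_{t_\beta}$ preserves every power of $\fa'$, and both $f'$ and $\partial_{t_\beta}f'=u^\beta$ lie in $\fa'^k$.
Hence $\partial_{t_\beta}G'_j\subseteq G'_{j+1}$, and the right-hand side of \eqref{eq:family} equals
\[
\sum_{j=0}^p\ \sum_{|\nu|\le p-j}\cO_{X'}\cdot\theta^\nu G_j' .
\]
The fields $\theta_i$ are tangent to $X$ and restrict to $\partial_i$. So the restriction of this sheaf to $X$ lies in $R_p$.
By Proposition~\ref{prop:restriction} we obtain $F_p\cM(f^{-\lambda})\subseteq R_p$, and Theorem~\ref{thm:main} is proved. \qed

\section{Hodge ideals and powers of ideals}

\subsection{The containments}

From now on $k\ge2$. We denote by $\tV_f^\alpha\subseteq\cO_X$, $\alpha\in\QQ$, the microlocal $V$-filtration of $f$ \cite{S4}.
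Up to indexing, its terms are the higher multiplier ideals of \cite{SY}. We use two known facts about it.
First, if $D=\dv f$ is reduced, then by \cite{S4} and \cite[Theorem~A$'$]{MP4}
\begin{equation}\label{eq:modf}
I_p(\lambda D)+(f)=\tV_f^{p+\lambda}+(f).
\end{equation}
Second, let $z$ be the coordinate on $\A^1$. Since $1\in\tV_{z^k}^{1/k}$, the Thom--Sebastiani theorem of \cite{MSS} gives
\begin{equation}\label{eq:TS}
\tV_f^\alpha\cdot\cO_{X\times\A^1}\subseteq\tV_{f+z^k}^{\alpha+1/k}\qquad\text{near }\{f=z=0\}.
\end{equation}

\begin{theorem}\label{thm:powers}
Let $0\ne f\in\fa^k$. For a rational number $\alpha>0$ put
\begin{equation}
e=\lceil k\alpha\rceil-n,\qquad m=e-\lfloor e/k\rfloor=\lceil(k-1)e/k\rceil .
\end{equation}
\begin{enumerate}
\item[(i)] If $D=\dv f$ is reduced and $\alpha=p+\lambda$, then $I_p(\lambda D)\subseteq\fa^m$.
\item[(ii)] We have $\tV_f^\alpha\subseteq\fa^m$, whether or not $f$ is reduced.
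\end{enumerate}
At a point of codimension $h\ge1$, both statements hold with $h$ in place of $n$.
\end{theorem}
\begin{proof}
It is enough to prove the last assertion. So we work at a point $\xi$ of codimension $h$, with $e=\lceil k\alpha\rceil-h$.
We may assume that $\xi$ lies in the zero set of $\fa$ and that $m>0$.

(i) For $i\ge0$ and $\gamma\in\lambda+\mathbb{Z}$, a differential operator of order at most one maps $\fa^if^{-\gamma}$ into $\fa^{i+k-1}f^{-\gamma-1}$.
Hence the term of \eqref{eq:main} with $j=p-l$ lies in $\fa^{m_l}f^{-\lambda-p}$, where
\[
m_l=\max\{e-kl,0\}+(k-1)l=\max\{e-l,(k-1)l\}.
\]
A maximum is at least a weighted mean, so
\[
m_l\ \ge\ \frac{k-1}{k}\,(e-l)+\frac1k\,(k-1)l=\frac{(k-1)e}{k}.
\]
Thus $m_l\ge m$, and we conclude by Theorem~\ref{thm:main} and Remark~\ref{rem:local}.

(ii) The function $f+z^k$ on $X\times\A^1$ is reduced and lies in $(\fa,z)^k$.
The point $(\xi,0)$ has codimension $h+1$, and
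\[
\lceil k(\alpha+1/k)\rceil-(h+1)=e .
\]
By \eqref{eq:TS}, \eqref{eq:modf} and part (i), every $v\in(\tV_f^\alpha)_\xi$ lies in the ideal $(\fa,z)^m$ of the local ring $\cO_{X,\xi}[z]/(f+z^k)$.
This ring is free over $\cO_{X,\xi}$ with basis $1,z,\dots,z^{k-1}$.
Taking the coefficient of $1$, we get
\[
v\in\sum_{i\ge0}\fa_\xi^{\,m-ki}f^i\subseteq\fa_\xi^{\,m}.\qedhere
\]
\end{proof}

\begin{remark}
Let $\mathfrak b\subseteq\fa^k$ be an ideal whose zero set has codimension at least two.
The Hodge ideal $I_p(\mathfrak b^\lambda)$ of \cite{MP5} is locally the sum of the $I_p(\lambda D)$ over the reduced divisors $D$ defined by elements of $\mathfrak b$.
Therefore $I_p(\mathfrak b^\lambda)\subseteq\fa^m$ as well, for $\alpha=p+\lambda$.
\end{remark}

\begin{corollary}\label{cor:first}
Suppose that all associated points of $\cO_X/\fa$ have codimension at most $h$, and that $f\in\fa^k$ at each of them.
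Then $\tV_f^\alpha\subseteq\fa$ for $\alpha>h/k$. If $D=\dv f$ is reduced, then $I_p(\lambda D)\subseteq\fa$ for $p+\lambda>h/k$.
\end{corollary}
\begin{proof}
An inclusion in $\fa$ can be checked at the associated points. There $e\ge1$, and so $m\ge1$.
\end{proof}

\subsection{Two applications}

Let $f$ have an isolated singularity at a closed point $x$, with Jacobian algebra $\Jac(f)=\cO_{X,x}/(\partial_1f,\dots,\partial_nf)$.
Let $\alpha_1,\dots,\alpha_\mu\in(0,n)$ be its spectral numbers.
The multiplicity of $\alpha$ among them is the dimension of $\gr_{\tV}^\alpha\Jac(f)$; see \cite{SS,JKSY}.

\begin{corollary}
If $\fa\subsetneq\cO_{X,x}$ is an ideal such that $f\in\fa^k$, then for $1\le m\le k-1$,
\begin{equation}
\dim_\CC\cO_{X,x}/\fa^m\ \le\ \#\bigl\{\,i\ \big|\ \alpha_i\le(n+m-1)/k\,\bigr\}.
\end{equation}
\end{corollary}
\begin{proof}
The partial derivatives of $f$ lie in $\fa^{k-1}\subseteq\fa^m$.
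If $\alpha>(n+m-1)/k$ then $e\ge m$, and so $\lceil(k-1)e/k\rceil\ge m$ because $m<k$.
By Theorem~\ref{thm:powers}, $\cO_{X,x}/\fa^m$ is a quotient of $\Jac(f)/\tV^\alpha\Jac(f)$ for every such $\alpha$.
\end{proof}

For reduced sets of points, bounds of the following kind go back to Severi, and were obtained in all dimensions in \cite{MP1,SY}.
Theorem~\ref{thm:powers} allows an arbitrary scheme structure.

\begin{corollary}\label{cor:severi}
Let $D\subset\PP^n$ be a reduced hypersurface of degree $d$ with isolated singularities.
Let $Z$ be a zero-dimensional subscheme with ideal sheaf $\fa$, such that the local equations of $D$ lie in $\fa^k$.
Then $Z$ imposes independent conditions on forms of every degree $t\ge\lfloor nd/k\rfloor-n$.
\end{corollary}
\begin{proof}
Write $(\lfloor nd/k\rfloor+1)/d=p+\lambda$ with $0<\lambda\le1$. Then $\lambda d$ is an integer.
In this situation the vanishing theorem on projective space \cite[\S12]{MP3} states that
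\[
H^i\bigl(\PP^n,I_p(\lambda D)(t)\bigr)=0\qquad\text{for }i>0,\quad t\ge(p+\lambda)d-n-1 .
\]
The last bound equals $\lfloor nd/k\rfloor-n$.
By Corollary~\ref{cor:first} we have $I_p(\lambda D)\subseteq\fa$.
The quotient has finite length, since $I_p(\lambda D)$ is trivial away from the singular points of $D$.
Hence $H^1(\PP^n,\fa(t))=0$ in the same range.
\end{proof}

\subsection{Examples}\label{ss:examples}

We denote by $\fm$ the ideal of the origin in $\A^n$.

\medskip\noindent
{\bf 1.} {\em The exponent is optimal.}
Let $n\ge2$, $f=x_1^k+\dots+x_n^k$ and $\fa=\fm$. Then \eqref{eq:main} is an equality with $h=n$.
Suppose that $e=\lceil k(p+\lambda)\rceil-n\ge0$, and put $l=\lfloor e/k\rfloor$, so that $l\le p$. Then
\[
f^{\lambda+p}\,\partial_1^{\,l}\bigl(x_2^{e-kl}f^{-\lambda-p+l}\bigr)
\]
is a non-zero form of degree $e-l$ in $I_p(\lambda D)$.
So the exponent in Theorem~\ref{thm:powers}~(i) cannot be raised for any such $n$, $k$, $p$ and $\lambda$.

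\medskip\noindent
{\bf 2.} {\em The degree in Corollary~\ref{cor:severi} is optimal.}
Let $n,a\ge2$, let $D\subset\PP^n$ be the cone $x_1^{ka}+\dots+x_n^{ka}=0$, and let $Z$ be defined by $x_1^a,\dots,x_n^a$.
The bound is $t\ge n(a-1)$. The monomial $(x_1\cdots x_n)^{a-1}$ shows that the conditions are dependent in degree $n(a-1)-1$.

\medskip\noindent
{\bf 3.} {\em Integral dependence is not enough.}
Let $n=3$, $k=2$ and
\[
\fa=(x^2,y^2,z^2),\qquad f=x^4+y^4+z^4+x^2yz .
\]
Then $f$ lies in $\fm^4$, which is the integral closure of $\fa^2$.
The quartic curve $f=0$ is smooth, so $f\in\fm^4$ is transversal with respect to the blow-up of the origin.
By the equality in Theorem~\ref{thm:main} we have $f^{-3/4}\in F_0\cM(f^{-3/4})$. Differentiating, we find
\[
\partial f/\partial x=4x^3+2xyz\in I_1\bigl(\tfrac34D\bigr).
\]
This element is not in $\fa$, although $p+\lambda=7/4>n/k$.
Thus, unlike \eqref{eq:classical}, Theorem~\ref{thm:powers} does not extend from $\fa^k$ to its integral closure.

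\end{document}
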